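\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\alph{enumi})}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\PD}{\mathcal P^{\rm plant}_{n,p}}
\newcommand{\WP}{\textsf{WP}}
\newcommand{\E}{\mathbb E}
\newcommand{\Reach}{\operatorname{Reach}}

\title{Complete convergence of Warning Propagation on planted 3SAT\\ from clause-variable ratio 6}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Feige, Mossel and Vilenchik proved that \textsf{Warning Propagation}, followed by a simple clean-up step, satisfies a planted random 3CNF formula whose clause-variable ratio exceeds a large unspecified constant. We prove that the same algorithm succeeds at every constant ratio of at least $6$. It converges in $\Theta(\log n)$ iterations and, up to a bounded number of variables, returns exactly the frozen core of the planted assignment. This behavior is impossible below ratio $5.729$, so the constant $6$ is within five percent of optimal.
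\end{abstract}

\section{Introduction}

A 3CNF formula on a set $V$ of $n$ Boolean variables is a conjunction of clauses, each a disjunction of three literals over distinct variables. Deciding whether such a formula can be satisfied is NP-complete \cite{Cook}. One therefore tests heuristics on random satisfiable formulas, and asks at which densities they provably work.

We consider the \emph{planted distribution} $\PD$. An assignment $\varphi$ is drawn uniformly, and each of the $7\binom n3$ clauses that it satisfies enters the formula independently with probability $p$. We take $p=d/n^2$ with $d$ constant, so the clause-variable ratio tends to $7d/6$. An event holds \emph{whp} if its probability tends to $1$ as $n\to\infty$.

\subsection{Warning Propagation}

We use \textsf{Warning Propagation} (\WP) \cite{BMZ} in exactly the form studied in \cite{FMV}. The \emph{factor graph} of a formula $\F$ joins each clause to its three variables, and every edge carries one bit in each direction. Let $s_{C,x}\in\{+1,-1\}$ be the sign of $x$ in $C$. If the message $w_{C\to x}$ equals $1$, we call it a \emph{warning}, positive or negative according to $s_{C,x}$. Put
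\[
B_x=\sum_{C\ni x}s_{C,x}w_{C\to x},\qquad
B_{x\to C}=B_x-s_{C,x}w_{C\to x},\qquad
w_{x\to C}=\mathbf 1[\,s_{C,x}B_{x\to C}<0\,].
\]
These quantities are always evaluated on the current clause-variable messages. If $C$ has variables $x,y,z$, then \emph{updating} $C\to x$ means setting
\[
w_{C\to x}:=w_{y\to C}\,w_{z\to C}.
\]

The algorithm initializes the clause-variable messages with independent fair bits. In each iteration it updates all of them, one at a time, in a fresh uniformly random order. It has \emph{converged} when an iteration changes nothing. It then returns the partial assignment $\psi$ in which $x$ is TRUE if $B_x>0$, FALSE if $B_x<0$, and unassigned if $B_x=0$.

\subsection{Main Results}

Write $\F|_\psi$ for what remains of $\F$ after the clauses satisfied by $\psi$ and the literals falsified by $\psi$ are deleted. The main theorem of Feige, Mossel and Vilenchik \cite{FMV} assumes that $d$ is sufficiently large. It states that whp \WP\ converges in $O(\log n)$ iterations, that $\psi$ assigns at least $(1-e^{-\Theta(d)})n$ variables and extends to a satisfying assignment, and that $\F|_\psi$ can be satisfied in linear time.

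Our statement needs some definitions. A variable \emph{supports} a clause if it is the only one that satisfies the clause under $\varphi$. The \emph{frozen core} $K$, or just the core, is the largest set of variables each of which supports a clause lying entirely inside the set. It exists because this property is closed under unions. Let $\rho=\rho(d)$ be the largest solution in $[0,1]$ of
\[
\rho=1-e^{-d\rho^2/2}.
\]
The \emph{pure literal rule} repeatedly satisfies a literal whose negation no longer occurs, and deletes the clauses containing it.

\begin{thm}\label{main}
Fix $d\ge 36/7$, that is, a clause-variable ratio of at least $6$. Draw $\F$ from $\PD$ with $p=d/n^2$, and let $\omega(n)\to\infty$ arbitrarily slowly. There are constants $c_1,c_2>0$, depending only on $d$, such that whp the following hold.
\begin{enumerate}
\item \WP\ converges, and the number of iterations lies between $c_1\log n$ and $c_2\log n$.
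\item The output $\psi$ extends to a satisfying assignment of $\F$ and assigns $(\rho+o(1))n$ variables. With at most $\omega(n)$ exceptions, the variables in $K$ get their planted values and the others are unassigned.
\item The pure literal rule leaves at most $\omega(n)$ clauses of $\F|_\psi$, and a satisfying assignment of $\F|_\psi$ can be found in time $O(n)$.
\end{enumerate}
\end{thm}

Throughout this range $\rho>0.825$, and $1-\rho\sim e^{-d/2}$ as $d\to\infty$. For the converse, define
\[
d_*=\min_{u>0}\frac{2u}{(1-e^{-u})^2}=4.9108\ldots,
\]
which corresponds to the ratio $7d_*/6=5.729\ldots$.

\begin{prop}\label{converse}
Fix $0<d<d_*$. There is $\gamma>0$ such that whp every fixed point of \WP\ either assigns no variable or gives at least $\gamma n$ variables the value opposite to $\varphi$.
\end{prop}

So below ratio $5.729$, no initialization, schedule or running time lets \WP\ converge to a nonempty, nearly correct part of the planted assignment. The proposition does not exclude fixed points associated with satisfying assignments far from $\varphi$. We also leave open what happens between ratios $5.729$ and $6$.

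The polynomial-time guarantees we know of for planted formulas above the satisfiability threshold require a large unspecified constant ratio, or a growing one. This includes Flaxman's spectral algorithm \cite{Fla}, which builds on \cite{AK}, the expected polynomial-time algorithm of \cite{KV}, and local search \cite{BS}. The proof in \cite{FMV} needs most variables to support many clauses. At ratio $6$ a variable supports only $18/7$ clauses on average, and a single wrong message can often change its value. Altarelli, Monasson and Zamponi \cite{AMZ} report experiments in which \WP\ works at ratio $10$.

The closest later work is the general theory of Warning Propagation developed by Coja-Oghlan, Cooley, Kang, Lee and Ravelomanana \cite{CCKLR} and by Cooley, Lee and Ravelomanana \cite{CLR}. It treats parallel updates and assumes that the message distribution tends to a stable limit. Its conclusion is that, after boundedly many rounds, the messages stay within distance $\varepsilon n$ of one configuration. We borrow from it the idea that late changes spread subcritically. Theorem~\ref{main} requires in addition that we identify the limit under random sequential updates, and that \emph{every} message stops changing.

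The set $K$ is the $*$-core of Achlioptas and Ricci-Tersenghi \cite{ART}; it differs from the core used in \cite{FMV}. Its size, and the threshold $d_*$ for its appearance, are due to Molloy and Restrepo \cite{MR}. Our counting of sparse subgraphs is in the spirit of the analysis of flippable sets in \cite{AM,MR}. From coding theory we take density evolution \cite{RU}, and the plan of following it with a worst-case argument for the last few errors \cite{BM}. The observation that random update orders force convergence on a cycle is from \cite{FMV}.

\subsection{Paper's organization}

Section~\ref{outline} sketches the argument. Section~\ref{props} collects the properties of the formula that we need, and Section~\ref{proofs} deduces Theorem~\ref{main} and Proposition~\ref{converse}. One counting argument is postponed to Section~\ref{count}.

\section{Proof Outline}\label{outline}

The core defines a fixed point $w^*$ of \WP, in which each supported clause inside $K$ warns the variable that supports it. We show in three stages that the algorithm ends very close to $w^*$.

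In the first iterations, the numbers of positive and negative warnings reaching a variable are asymptotically independent Poisson variables, with means $\mu$ and $\nu$. We follow the ratio $\nu/\mu$. As long as $\mu\ge1.26$, each iteration improves our bound on this ratio, and the probability of a tie is at most $0.3$. The bound on ties keeps $\mu$ at least $0.7^2d/2$, which equals $1.26$ at $d=36/7$. This is where the constant $6$ comes from. It follows that after a while only $o(n)$ messages differ from $w^*$.

In the second stage we allow these deviations, and the update order, to be arbitrary. A new deviation is caused either by two deviating inputs, or by a single input to which $w^*$ happens to be sensitive. Paths along which single deviations can travel become exponentially rare as they get longer, and small unions of such paths have few cycles. Hence the number of deviations stays $o(n)$. Moreover, the set of causes of a late deviation must either grow geometrically as we go back in time, or close up around a cycle. After $O(\log n)$ iterations only the second possibility remains.

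The last stage deals with a bounded number of bounded unicyclic subgraphs. We show that the messages on them converge, and that the resulting assignment can be completed.

\section{Properties of a Random $\PD$ Instance}\label{props}

By symmetry, let $\varphi$ be the all-TRUE assignment, so that every clause has a positive literal. Put $\lambda=d/2$. Except in the proof of Proposition~\ref{converse}, we assume $\lambda\ge18/7$. Constants may depend on $d$.

\subsection{Preliminaries}

A random quantity is $O_P(1)$ if it is bounded in probability. A random set $Y$ is \emph{negligible} if $\#Y/n\to0$ in probability. Let $\Gamma_L(Y)$ be the set of nodes within distance $L$ of $Y$ in the factor graph.

Let $\T$ be the following Galton--Watson tree, rooted at a variable. For each of the seven sign patterns other than $(-,-,-)$, a variable has an independent ${\rm Po}(\lambda)$ number of child clauses with that pattern. The first sign is that of the variable itself, and the other two belong to two new child variables. We use three standard facts, valid for every fixed $d>0$.

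\begin{itemize}
\item[(F1)] For some $c_0>0$, the signed neighborhoods of radius $c_0\log n$ of two given variables can be coupled with those of the roots of two independent copies of $\T$, with failure probability $O(n^{-1/2})$. Indeed, breadth-first exploration of $S$ nodes gives a coupling error $O(\E[S^2]/n)$, and $\E[S^2]=O(n^{1/2})$ for small $c_0$. By Chebyshev's inequality, counts determined by neighborhoods of fixed radius obey the law of large numbers.
\item[(F2)] For fixed $L$, neighborhood sizes have bounded moments, and whp $\sum_v(\#\Gamma_L(v))^2=O(n)$. By Cauchy--Schwarz, $\#\Gamma_L(Y)=O(\sqrt{n\,\#Y})$ then holds for all sets $Y$ simultaneously.
\item[(F3)] For fixed $s$, the expected number of connected subgraphs with at most $s$ edges and more than one cycle is $O(1/n)$. So any random subgraph with $O_P(1)$ edges has whp at most one cycle in each component.
\end{itemize}

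We also need a numerical bound. Since $e^{-\lambda\cdot0.825^2}<0.175$, we have $\rho>0.825$ and $\rho^2>0.68$. Hence $\lambda(1-\rho)\le\lambda e^{-0.68\lambda}<0.45$, because the middle expression is decreasing for $\lambda\ge18/7$ and starts at $0.447\ldots$. It follows that
\begin{equation}\label{subcrit}
2\lambda\rho(1-\rho)\ \le\ 2\lambda(1-\rho)+\lambda(1-\rho)^2\ <\ 0.45\cdot2.175\ <\ 0.98 .
\end{equation}

\subsection{The Core Variables}

Call $(x\vee\bar y\vee\bar z)$ a \emph{support clause} with \emph{head} $x$ and \emph{tails} $y,z$. Let $K^{(0)}=V$, and let $K^{(j+1)}$ be the set of heads of support clauses of $\F$ with both tails in $K^{(j)}$. These sets decrease to $K$. By (F1), for every $d>0$ and fixed $j$, whp
\begin{equation}\label{rhoj}
\#K^{(j)}=(\rho_j+o(1))n,\qquad\text{where }\rho_0=1,\quad \rho_{j+1}=1-e^{-\lambda\rho_j^2},\quad \rho_j\downarrow\rho .
\end{equation}
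Likewise, $(\lambda\rho_j^2+o(1))n$ support clauses have both tails in $K^{(j)}$.

We use the following result of Molloy and Restrepo \cite[Section 4]{MR}, specialized to 3SAT: \emph{if $d>d_*$, then whp $\#K=(\rho+o(1))n$.} They state it for a prescribed number of independently drawn planted clauses. It carries over to $\PD$ by sandwiching, since $K$ grows when clauses are added, is unaffected by repeated clauses, and $\rho(d)$ is continuous for $d>d_*$.

A \emph{core clause} is a support clause with all three variables in $K$. By the maximality of $K$, every support clause of $\F$ with both tails in $K$ is a core clause. Let $h(x)$ be the number of core clauses of $\F$ with head $x$, and let $K_1=\{x:h(x)=1\}$. Put $M=\binom{\#K-1}{2}$.

\begin{lem}\label{law}
Whp $\F$ has $(\lambda\rho^2+o(1))n$ core clauses, and
\begin{equation}\label{typ}
\#K=(\rho+o(1))n,\qquad \#K_1=(\lambda\rho^2(1-\rho)+o(1))n .
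\end{equation}
Conditionally on any $K,K_1$ satisfying \eqref{typ}, a given set of distinct clauses is contained in $\F$ with probability at most $\prod_C\pi(C)$, where
\[
\pi(C)=\begin{cases}
1/M&\text{for a core clause with head in }K_1,\\
O(n^{-2})&\text{for any other core clause,}\\
p&\text{for all other clauses.}
\end{cases}
\]
\end{lem}

\begin{proof}
The event $K=S$ is the intersection of two events. The first is that each $x\in S$ heads a support clause inside $S$. The second is that there is no nonempty $U\subseteq V\setminus S$ each of whose members heads a support clause inside $S\cup U$. The first depends only on the support clauses inside $S$, and the second is a decreasing event of the other clauses.

Given $K$, these two families of clauses are therefore independent. By Harris's inequality \cite{Har}, any $j$ clauses of the second family are all present with probability at most $p^j$. In the first family different heads are independent, and each has a $p$-random subset of its $M$ possible clauses, conditioned to be nonempty. Since $Mp\to\lambda\rho^2$ and $e^{-\lambda\rho^2}=1-\rho$, the stated counts follow from the law of large numbers.

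Now condition on $K_1$ as well. The heads remain independent, and a head in $K_1$ has one uniformly chosen clause. Any other head has $j\ge1$ specified clauses with probability at most $p^j/q\le(p/q)^j$, where $q=\Pr[{\rm Bin}(M,p)\ge2]$ is bounded away from $0$.
\end{proof}

Define $w^*_{C\to x}=1$ exactly when $C$ is a core clause with head $x$. For these messages $B_x=h(x)$, and
\begin{equation}\label{wstar}
w^*_{x\to C}=1\iff x\in K\text{ and $x$ is negative in }C .
\end{equation}
It follows that $w^*$ is a fixed point of \WP.

\subsection{Pivotal Paths}

We identify messages with directed edges. The \emph{inputs} of $u\to v$ are the messages $u'\to u$ with $u'\ne v$. An input is \emph{pivotal} if changing it alone, starting from $w^*$, changes the value computed for $u\to v$.

A \emph{path} $v_0,\dots,v_\ell$, with $\ell\ge1$, has distinct edges and distinct nodes, except that it may be \emph{closed}, meaning $v_0=v_\ell$. It is \emph{pivotal} if $v_{i-1}\to v_i$ is pivotal for $v_i\to v_{i+1}$ whenever $0<i<\ell$. In particular, a single edge is a pivotal path. An inner variable $x$ that is entered from $C$ and left towards $C'$ has \emph{type} $(s_{C,x},s_{C',x})$.

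\begin{lem}\label{piv}
Suppose that a clause $C$ lies between two inner variables $x,y$ of a pivotal path. Then its third literal is $\bar z$ with $z\in K$. Moreover, either $x,y\notin K$, or $x,y\in K_1$ and $C$ is a core clause. For a pivotal path with $j$ inner variables there are at most $2j+1$ possible sequences of types.
\end{lem}

\begin{proof}
Consider a pivotal step $D\to x\to D'$. If $x\notin K$, then $x$ receives no warning in $w^*$, so its signs in $D$ and $D'$ must differ. Suppose that $x\in K$, and note that changing one input moves $B_{x\to D'}$ by one.
\begin{itemize}
\item If $x$ is negative in $D'$, then $B_{x\to D'}$ must fall from $h(x)$ to $0$. So $h(x)=1$. If $x$ is positive in $D$, the change must remove a warning, so $D$ is a core clause.
\item If $x$ is positive in $D'$, then $B_{x\to D'}$ must fall from $0$ to $-1$. So $h(x)=1$, $D'$ is a core clause, and $x$ is negative in $D$.
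\end{itemize}
Thus type $(+,+)$ never occurs. Also, an inner variable in $K$ lies in $K_1$, and any neighbor on the path that contains it positively is a core clause.

The step through $C$ is pivotal only if $w^*_{z\to C}=1$, which by \eqref{wstar} gives the first assertion. Suppose that one of $x,y$ lies in $K$. If it is positive in $C$, then $C$ is a core clause by the previous paragraph. If it is negative, then $C$ is a support clause with both tails in $K$, and so again a core clause. In both cases $x,y\in K_1$.

Finally, $x$ and $y$ cannot both be negative in $C$. So once a type has second sign $-$, all later types are $(+,-)$. Before the first such type, all types are $(-,+)$. This leaves at most $2j+1$ sequences.
\end{proof}

A second kind of path is needed for the pure literal rule. Fix an ordering of $V$. A path is \emph{residual} if every inner variable lies outside $K$ and has type $(+,-)$, and every inner clause has all its positive variables outside $K$ and is left through the first of them.

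A \emph{skeleton} is a family of $m\ge1$ edge-disjoint paths in the factor graph, each pivotal or residual, such that no inner node of one path lies on another. The ends of the paths are its \emph{joints}. We write $u$ for their number, so $u\le2m$. For a set $Y$ of nodes, $\Reach(Y)$ consists of $Y$ and all nodes on pivotal paths that start in $Y$.

\begin{prop}\label{skel}
There are constants $\delta\in(0,1)$ and $A$ with the following properties.
\begin{enumerate}
\item Whp every skeleton with $m\le\delta n$ satisfies $m-u\le m/12$.
\item Whp every connected skeleton with $m\le\delta n$ has at most $A(m+\log n)$ edges.
\item The union $Z$ of all skeletons with $u=m\le6$ has $O_P(1)$ edges.
\item If $Y$ is negligible, then so is $\Reach(Y)$. Here $Y$ may depend on $\F$ in any way.
\end{enumerate}
\end{prop}

The proof is in Section~\ref{count}.

\subsection{Explained Sets of Messages}

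A set $S$ of messages \emph{explains} a message $e$ if it contains a pivotal input of $e$, or two different inputs of $e$. Whenever the value computed for $e$ differs from $w^*_e$, the inputs that differ from $w^*$ explain $e$.

Let $G(S)$ be the undirected graph formed by the edges that carry a message of $S$. A \emph{lollipop} is a closed pivotal path, possibly with a \emph{stem}: a pivotal path that starts on it and is otherwise disjoint from it. A lollipop can be cut into a skeleton with $u=m\le3$, so it lies in $Z$.

\begin{lem}\label{struct}
Assume the events in Proposition~\ref{skel}(a),(b). Let $U\subseteq S$ be sets of messages such that $\#S\le\delta n$ and $S$ explains every member of $S\setminus U$.
\begin{enumerate}
\item There is a set $Y$ of at most $16\,\#U$ nodes such that all nodes of $G(S)$ lie in $\Reach(\Reach(Y)\cup Z)$.
\item If $U\ne\emptyset$, $G(S)$ is connected, and every member of $S\setminus U$ is an input of a member of $S$, then $\#S\le32A(\#U+\log n)$.
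\item If $U=\emptyset$, then every member of $S$ lies on the cycle of a lollipop, or lies on its stem and points away from the cycle.
\end{enumerate}
\end{lem}

\begin{proof}
Mark the edges that carry a message of $U$. As long as some unmarked edge ends in a leaf, delete this edge, the leaf, and the messages on the edge. We claim that the remaining messages always explain those among them that are not in $U$. If this holds before a deletion, then the edge carries no message out of the leaf, since that message would have no remaining input. The message into the leaf is not an input of any remaining message, so the claim is preserved. That message is itself explained, so its edge is not isolated, and no component disappears.

Thus $G(S)$ consists of the remaining graph $H$ with trees attached, and on these trees the messages of $S$ point away from $H$. A node outside $H$ receives only one message of $S$, which must be pivotal for every message of $S$ leaving the node. So all paths from $H$ into the trees are pivotal.

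Call a node of $H$ \emph{special} if it has degree at least $3$ in $H$ or lies on a marked edge. Every other node has degree $2$. A remaining message that leaves a non-special node has only one possible remaining input, which is therefore present and pivotal. In particular, a component of $H$ without special nodes is a closed pivotal path.

Cut the other components at their $u_0$ special nodes, obtaining $m_0$ paths. On each of these, a remaining message can be traced back to an end of the path by pivotal steps. Every edge carries a message. So the path is pivotal in one of its directions, or it splits into two pivotal paths that run towards each other. If $m_0>0$, we obtain a skeleton with $m\le\min(2m_0,\delta n)$ and $m-u=m_0-u_0$.

At most $2\,\#U$ special nodes have degree less than $3$, so $2m_0\ge3u_0-4\,\#U$. Proposition~\ref{skel}(a) now gives
\[
\frac{m_0-4\,\#U}{3}\le m_0-u_0\le\frac m{12}\le\frac{m_0}{6}.
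\]
Hence $m_0\le8\,\#U$ and $m\le16\,\#U$.

For (a), let $Y$ consist of the starting nodes of the $m$ paths. Under the hypotheses of (b) no edge is ever deleted, so $G(S)$ is a connected skeleton. Apply Proposition~\ref{skel}(b), noting that an edge carries at most two messages. In case (c) we have $m_0=0$, so every component of $H$ is a closed pivotal path.
\end{proof}

\section{Proof of Theorem \ref{main} and Proposition \ref{converse}}\label{proofs}

To generate the order of iteration $t$, give each clause-variable message an independent uniform update time in $(t-1,t)$. We let the process run forever, which changes nothing once it has converged. A message is \emph{deviant} at a given time if its value differs from its value in $w^*$.

\subsection{\WP\ on the tree}

On $\T$, messages directed towards the root depend only on other such messages. Consider chains of $L$ clause-variable messages that descend from the root through consecutive generations and have decreasing update times in $[0,t]$. Their expected number is at most $(7d)^Lt^L/L!$. If there is no such chain, then the first $L$ generations determine the warnings received by the root up to time $t$. So the process is well defined on $\T$.

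Take $L=\lfloor (c_0/2)\log n\rfloor$ and $t=c\log n$, with $c$ small enough that the bound above is at most $1/n$. Together with (F1), this gives:

\begin{itemize}
\item[(F4)] Up to time $c\log n$, the warnings received by two given variables of $\F$ can be coupled with those at the roots of two independent copies of $\T$, with failure probability $O(n^{-1/2})$.
\end{itemize}

By Poisson thinning, the numbers of positive and negative warnings at the root at time $\tau$ are independent Poisson variables. Let $\xi(\tau)=(\mu(\tau),\nu(\tau))$ be their means. For independent $P\sim{\rm Po}(\mu)$ and $N\sim{\rm Po}(\nu)$, define
\[
a=\Pr[P>N],\qquad b=\Pr[P<N],\qquad
\Phi(\mu,\nu)=\lambda\bigl((a+b)^2,\ (a+b)^2-a^2\bigr).
\]
A child variable sends $1$ to its parent clause with probability $a$ if it is negative there, and with probability $b$ if it is positive. Sum over the sign patterns, and condition on whether and when a message has been updated in the current iteration. For integers $t\ge0$ and $\sigma\in[0,1]$, we get
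\begin{equation}\label{DE}
\xi(t+\sigma)=(1-\sigma)\xi(t)+\int_0^\sigma\Phi(\xi(t+s))\,ds,\qquad \xi(0)=(2\lambda,\,3\lambda/2).
\end{equation}
In particular $\mu,\nu\le2\lambda$ at all times. Put $\mu_0=1.26$ and
\[
\Omega_r=\{(\mu,\nu):\ \mu\ge\mu_0,\ 0\le\nu\le r\mu\}.
\]

\begin{lem}\label{wedge}
There is a continuous function $R:[0,1)\to[0,1)$, with $R(r)<r$ for $r>0$, such that $a+b\ge0.7$ on $\Omega_r$ and $\Phi(\Omega_r)\subseteq\Omega_{R(r)}$.
\end{lem}

\begin{proof}
\emph{Reduction to $\mu=\mu_0$.} Let $\nu=r\mu$ with $0<r<1$, and let $\Delta=P-N$. The case $r=0$ follows by continuity. In terms of modified Bessel functions,
\[
\Pr[\Delta=j]=e^{-(1+r)\mu}\,r^{-j/2}\,I_{|j|}(2\mu\sqrt r).
\]
For $j\ge0$, the function $x^{-j}I_j(x)$ is a positive multiple of $\int_{-1}^1e^{xs}(1-s^2)^{j-1/2}ds$, and its logarithmic derivative is $I_{j+1}(x)/I_j(x)$ \cite[\S\S10.29, 10.32]{DLMF}. This quotient is therefore at most $1$, and it is increasing because Laplace transforms are log-convex.

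Keep $r$ fixed and increase $\mu$. The logarithmic derivative of $\Pr[\Delta=0]$ is at most $2\sqrt r-1-r\le0$. All the ratios $\Pr[\Delta=j+1]/\Pr[\Delta=j]$ with $j\ge1$ increase, so the law of $\Delta$ given $\Delta>0$ increases stochastically. Hence $b/a=\E[r^\Delta\mid\Delta>0]$ decreases. Also, for fixed $\mu$, the ratio $b/a$ increases with $\nu$.

So it suffices to bound $\Pr[\Delta=0]$ at $\mu=\mu_0$. Moreover, throughout $\Omega_r$ we have $b/a\le\beta(r)$, where $\beta(r)$ is the value of $b/a$ at $(\mu_0,r\mu_0)$. From now on let $\mu=\mu_0$. To six decimals, the probabilities $q_j=\Pr[P=j]$ begin with
\[
q_0=0.283654,\quad q_1=0.357404,\quad q_2=0.225165,\quad q_3=0.094569,
\]
and they decrease thereafter.

\emph{Ties.} Using $\nu^3\ge\nu^2-\nu/4$, we have
\begin{align*}
e^\nu\bigl(0.3-\Pr[\Delta=0]\bigr)=\sum_{j\ge0}(0.3-q_j)\frac{\nu^j}{j!}
&\ge0.0163-0.0575\nu+0.0374\nu^2+0.034\nu^3\\
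&\ge0.0163-0.066\nu+0.0714\nu^2 .
\end{align*}
The last quadratic has negative discriminant. Thus $a+b\ge0.7$ on $\Omega_r$, and the first coordinate of $\Phi$ is at least $\frac{18}{7}\cdot0.49=\mu_0$ there.

\emph{The ratio.} At $(\mu_0,r\mu_0)$, conditioning on $N$ gives $e^\nu a=\sum_j a_jr^j$ and $e^\nu b=\sum_j b_jr^j$, where
\[
a_j=\frac{\mu_0^j}{j!}\Pr[P>j],\qquad b_j=\frac{\mu_0^j}{j!}\Pr[P<j].
\]
Here $b_0=0$ and, to six decimals,
\[
(a_0,a_1,a_2)=(0.716346,\,0.452267,\,0.106192),\qquad
(b_1,b_2,b_3)=(0.357404,\,0.508872,\,0.288795).
\]
Write $g(r)=(1-r)^{-1/2}-1=\sum_{j\ge1}g_jr^j$, so that $g_1,\dots,g_4$ are $\frac12,\frac38,\frac5{16},\frac{35}{128}$. The coefficients of $r$, $r^2$ and $r^3$ in $e^\nu(a\,g(r)-b)$ satisfy
\[
\tfrac12a_0-b_1>0.0007,\qquad
\tfrac38a_0+\tfrac12a_1-b_2>-0.015,\qquad
\tfrac5{16}a_0+\tfrac38a_1+\tfrac12a_2-b_3>0.15 .
\]
For $j\ge4$ the coefficient of $r^j$ is at least $g_ja_0-\mu_0^j/j!$. This is positive at $j=4$, where it exceeds $0.19-0.11$. It stays positive because $g_{j+1}/g_j\ge0.9>\mu_0/(j+1)$. The quadratic $0.0007-0.015r+0.15r^2$ has negative discriminant, so $\beta(r)<g(r)$.

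The ratio of the second coordinate of $\Phi$ to the first is $1-(1+b/a)^{-2}$. We may therefore take $R(r)=1-(1+\beta(r))^{-2}$, and $\beta(r)<g(r)$ says precisely that $R(r)<r$.
\end{proof}

\begin{lem}\label{limit}
As $\tau\to\infty$ we have $\xi(\tau)\to(\lambda\rho^2,0)$. For every integer $t\ge0$ we have $\nu(t)\ge(e^{-4\lambda}/2)^t$.
\end{lem}

\begin{proof}
Suppose that $\xi(t)\in\Omega_r$. The map $\Phi$ is Lipschitz, so on $[t,t+1]$ the solution of \eqref{DE} is the limit of Picard iterates started from the constant $\xi(t)$. The right side of \eqref{DE} is a convex combination, and $\Omega_r$ is closed, convex and mapped into itself by $\Phi$. Hence all iterates stay in $\Omega_r$, and so does the solution. Taking $\sigma=1$ then gives $\xi(t+1)\in\Omega_{R(r)}$. We start in $\Omega_{3/4}$, and the iterates of $R$ tend to $0$. Thus $\mu\ge\mu_0$ at all times, and $\nu\to0$.

The first coordinate of $\Phi(\xi(\tau))$ is now $f(\mu(\tau))+o(1)$, where $f(x)=\lambda(1-e^{-x})^2$ is increasing. Let $\mu_-$ and $\mu_+$ be the lower and upper limits of $\mu(\tau)$. Applying \eqref{DE}, first with $\sigma=1$ and then with general $\sigma$, gives $\mu_-\ge f(\mu_-)$ and $\mu_+\le f(\mu_+)$. The function $x/(1-e^{-x})^2$ is strictly increasing for $x\ge\mu_0$, because $e^x>1+2x$ there. It takes the value $\lambda$ at $x=\lambda\rho^2>\mu_0$. Therefore $\mu_-\ge\lambda\rho^2\ge\mu_+$.

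Finally, the second coordinate of $\Phi$ is $\lambda b(2a+b)\ge0.7\lambda b\ge b\ge\nu e^{-4\lambda}$. Since $\nu(t+s)\ge(1-s)\nu(t)$, we obtain $\nu(t+1)\ge e^{-4\lambda}\nu(t)/2$.
\end{proof}

\subsection{Analysis of \WP\ near the core fixed point}

\begin{prop}\label{near}
There is a deterministic integer $t_0=t_0(n)\le\log n$ such that the set of messages that are deviant at time $t_0$ is negligible.
\end{prop}

\begin{proof}
Fix integers $L,t\ge1$. Let $Y$ be the set of variables that receive a negative warning at some time in $[t,t+L]$. A clause-variable message is updated once per iteration, so such a warning is also present at an integer time in this interval. By (F4), whp $\#Y/n\le\sum_{j=0}^L\nu(t+j)+o(1)$.

We claim the following for $1\le j\le L$. If $x\notin\Gamma_{2j}(Y)$, then during $[t+j,t+L]$ every warning to $x$ comes from a support clause with head $x$ and both tails in $K^{(j-1)}$. Indeed, the warning was computed after time $t+j-1$. The other two variables of the clause lie outside $\Gamma_{2j-2}(Y)$, so they had no negative warnings at that moment. They must therefore be negative in the clause and have had positive warnings. By induction they lie in $K^{(j-1)}$; for $j=1$ this is automatic.

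Let $E$ be the set of warnings at time $t+L$, and let $E^*$ be the set of warnings in $w^*$. Every core clause has its tails in $K^{(L-1)}$. So the claim and Lemma~\ref{law} give, whp,
\[
\#(E\setminus E^*)\le\bigl(\lambda\rho_{L-1}^2-\lambda\rho^2+o(1)\bigr)n+3\,\#\Gamma_{2L+1}(Y).
\]
By (F4) and Lemma~\ref{law}, whp also
\[
\#(E^*\setminus E)=\#(E\setminus E^*)+\bigl(\lambda\rho^2-\mu(t+L)-\nu(t+L)+o(1)\bigr)n .
\]
Given $\varepsilon>0$, choose $L$ large and then $t$ large. By Lemma~\ref{limit} and (F2), both quantities are whp at most $\varepsilon n$. Letting $\varepsilon$ tend to $0$ slowly enough proves the proposition for clause-variable messages. A deviant variable-clause message has a deviant input, so (F2) handles these as well.
\end{proof}

Let $D_t$ be the set of messages that are deviant at some time $\tau\ge t$. These sets decrease with $t$. For integer $t$, every value held at a time $\tau\ge t+1$ was computed after time $t$. Hence
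\begin{equation}\label{expl}
D_t\text{ explains every member of }D_{t+1}.
\end{equation}

\begin{prop}\label{small}
Whp $\#D_{t_0}\le\delta n$.
\end{prop}

\begin{proof}
List the members of $D_{t_0}$ by the first time $\tau\ge t_0$ at which they are deviant, putting clause-variable messages first in case of a tie. A member that is not deviant at time $t_0$ is explained by its predecessors in the list.

Let $S$ consist of the first $\min(\#D_{t_0},\lfloor\delta n\rfloor)$ members, and let $U$ consist of those members of $S$ that are deviant at time $t_0$. Then $U$ is negligible. By Lemma~\ref{struct}(a) and Proposition~\ref{skel}(c),(d), so is the node set of $G(S)$. Each clause is incident with six messages, so $S$ is negligible. Thus whp $\#S<\lfloor\delta n\rfloor$, which forces $S=D_{t_0}$.
\end{proof}

Let $X\subseteq Z$ be the union of all lollipops. It has $O_P(1)$ edges, and by (F3) whp each of its components has exactly one cycle.

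\begin{prop}\label{confine}
There is a deterministic integer $t_1=O(\log n)$ such that whp every message in $D_{t_1}$ lies on an edge of $X$, and either lies on the cycle of its component or points away from that cycle.
\end{prop}

\begin{proof}
Let $t_1=t_0+T$, where $T=\lceil A'\log n\rceil$ for a large constant $A'$. Work on the events of Propositions~\ref{skel}(a),(b) and~\ref{small}. Given $e\in D_{t_1}$, put $W_0=\{e\}$. For $1\le j\le T$, form $W_j$ by adding to $W_{j-1}$ all inputs of its members that lie in $D_{t_1-j}$.

Then $W_j\subseteq D_{t_1-j}$, so $\#W_j\le\delta n$. By \eqref{expl}, $W_j$ explains every member of $W_{j-1}$. Lemma~\ref{struct}(b) applies with $S=W_j$ and $U=\{e\}\cup(W_j\setminus W_{j-1})$, and gives
\[
\#W_j\le32A\,(\#W_j-\#W_{j-1}+1+\log n).
\]
Suppose that the sets increase strictly up to $j=T$. For $j\ge64A(1+\log n)$ we then have $\#W_j\ge64A(1+\log n)$, and hence $\#W_j-\#W_{j-1}\ge\#W_j/(64A)$. If $A'$ is large, this geometric growth gives $\#W_T>n$, a contradiction.

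So $W_j=W_{j-1}$ for some $j$. This set contains $e$ and explains all its members. Now apply Lemma~\ref{struct}(c).
\end{proof}

\subsection{\WP\ on cycles}

We now prove Theorem~\ref{main}(a). Fix a cycle of $X$ and one of its two orientations. Let $e_1,\dots,e_\ell$ be the clause-variable messages in this orientation, in cyclic order, and let $\chi_i$ indicate that $e_i$ is deviant. By Proposition~\ref{confine}, from time $t_1$ on all messages that enter the cycle from other edges agree with $w^*$. An update of $e_i$ therefore has the form
\[
\chi_i:=\kappa_i\chi_{i-1},
\]
with indices modulo $\ell$ and constants $\kappa_i\in\{0,1\}$ determined by $\F$.

Choose the numbering so that $\kappa_1=0$ if any $\kappa_i$ vanishes. Suppose that an iteration updates these messages in the order $e_1,\dots,e_\ell$. If $\kappa_1=0$, it makes all $\chi_i$ zero. Otherwise it makes them all equal. In both cases they never change again.

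Given $\F$, each iteration uses this order independently with probability $1/\ell!$. Since $X$ has $O_P(1)$ edges, whp every oriented cycle sees such an iteration among the $\lceil\log n\rceil$ iterations that follow $t_1$. After that, the messages pointing away from the cycles become constant in order of their distance from the cycles, which takes $O_P(1)$ further iterations. So whp \WP\ converges within $O(\log n)$ iterations.

The final messages agree with $w^*$ outside $X$. In particular, only $O_P(1)$ variables receive a negative warning at the end. On the other hand, take $t=\lceil c_1\log n\rceil$ with $c_1$ so small that (F4) applies and Lemma~\ref{limit} gives $\nu(t)\ge n^{-1/10}$. The number of variables with a negative warning at time $t$ then has mean $\Omega(n^{9/10})$ and variance $O(n^{3/2})$. By Chebyshev's inequality it is whp $\Omega(n^{9/10})$, so \WP\ has not converged by time $t$. This proves part (a).

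Every variable $x$ outside $X$ ends with $B_x=h(x)$. This proves all of part (b) except that $\psi$ extends to a satisfying assignment.

\subsection{The simplified formula}

In this subsection all messages have their final values. Call a clause \emph{contradicted} if all three of its variables send it $1$. Such a clause sends three warnings, at least two of which are deviant, so it belongs to $X$. Every FALSE variable also belongs to $X$.

\begin{lem}\label{short}
A clause that survives in $\F|_\psi$ with fewer than two literals is contradicted.
\end{lem}

\begin{proof}
Two variables $y,z$ of the clause $C$ are assigned against it. Then $s_{C,y}B_{y\to C}\le s_{C,y}B_y<0$, and likewise for $z$. So both send $1$, and $C$ warns its third variable $x$. As $C$ survives, $s_{C,x}B_x\le0$. Hence $s_{C,x}B_{x\to C}\le-1$, and $x$ sends $1$ too.
\end{proof}

\begin{lem}\label{dich}
Whp no component of $X$ contains both a FALSE variable and a contradicted clause.
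\end{lem}

\begin{proof}
Assume the conclusion of Proposition~\ref{confine}. Let $C\to y$ be a negative warning, and let $x$ be a positive variable of $C$. Then $B_{x\to C}<0$, so there is a negative warning $C'\to x$. Call it a \emph{parent} of $C\to y$. The messages $C'\to x$, $x\to C$ and $C\to y$ are all deviant.

By following parents we therefore reach the cycle of the component, and then go round it forever. So one orientation of the cycle carries a negative warning into each of its variables, and all these variables have type $(-,+)$. The other orientation then carries no negative warning. Off the cycle, a variable has at most one deviant incoming message. It follows that each variable receives at most one negative warning, and that all negative warnings of the component are connected by the parent relation.

With $x,y,C$ as above, we now have $B_{x\to C}=-1$. The two variables of $C$ other than $y$ send it $1$, so
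\[
B_x\ge0\iff w_{C\to x}=1\iff w_{y\to C}=1\iff B_y\ge0 .
\]
Consequently, if the component contains a FALSE variable, then all its variables that receive a negative warning are FALSE.

Suppose that the component also contains a contradicted clause $D$, and let $v$ be a positive variable of $D$. The message $v\to D$ is deviant, so $v$ is in the same component. It receives a negative warning, and $B_{v\to D}=-1$. Since $D$ warns $v$, we get $B_v=0$, a contradiction.
\end{proof}

Let $Q$ be the set of clauses of $\F|_\psi$ left by the pure literal rule. We regard them also as nodes of the original factor graph.

\begin{lem}\label{pure}
Whp $Q\subseteq Z$. In particular, $\#Q=O_P(1)$.
\end{lem}

\begin{proof}
If a clause of $Q$ has no variable in $X$, then all its positive variables are unassigned and lie outside $K$, because the clause survives. Step to the first of them, say $y$. The literal $y$ is not pure, so we can step on to a clause of $Q$ that contains $\bar y$.

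Starting from any $C\in Q$, repeat this until a node recurs or the current clause has a variable in $X$. The walk never backtracks, and its subpaths are residual. If a node recurs, then $C$ lies on a skeleton with $u=m\le2$. Otherwise the last clause lies in $X$ or is joined to $X$ by one edge, and no earlier node of the walk lies in $X$. Take the walk, that edge if it is needed, and a lollipop through the point of contact. Together they form a connected unicyclic graph, which can be cut into a skeleton with $u=m\le6$.
\end{proof}

It remains to satisfy $Q$. Add to $X$ all three edges at each clause of $Q$. The resulting graph has $O_P(1)$ edges. By (F3), whp each of its components has at most one cycle, and so contains at most one component of $X$. We satisfy the clauses of $Q$ in each component separately.

Suppose first that the component has no FALSE variable. Then each of its clauses in $Q$ retains a positive literal, and we set its unassigned variables to TRUE.

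Otherwise, by Lemmas~\ref{short} and~\ref{dich}, each of its clauses in $Q$ retains at least two literals. Take any $j$ of these clauses, and let $k$ be the number of unassigned variables in them. These $j+k$ nodes span at least $2j$ edges. They span at most $j+k$ edges, as there is at most one cycle. So $k\ge j$. By Hall's theorem each clause can be matched to an unassigned variable of its own, which we set so as to satisfy it.

Thus $Q$ is satisfiable, and so is $\F|_\psi$. The pure literal rule runs in linear time, and whp exhaustive search on the $O_P(1)$ remaining clauses takes time $O(n)$. This completes the proof of Theorem~\ref{main}.\qed

\subsection{Proof of Proposition \ref{converse}}

Consider any fixed point, with assignment $\psi$ and set $V_A$ of assigned variables. Each $x\in V_A$ is warned by a clause $C$ for which $s_{C,x}$ is the sign of $B_x$. Then $s_{C,x}B_{x\to C}=|B_x|-1\ge0$. So $w_{x\to C}=0$, and $C$ does not warn its other variables $y,z$. Hence $B_y=B_{y\to C}$ and $B_z=B_{z\to C}$. Both variables send $1$ to $C$, so both are assigned against it. Thus $C$ lies inside $V_A$, and $x$ alone satisfies it under $\psi$.

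In particular, $V_A$ spans at least $\#V_A$ clauses. For a small constant $\varepsilon>0$, the probability that some set of $j$ variables, $1\le j\le\varepsilon n$, spans $j$ clauses is at most
\[
\sum_{1\le j\le\varepsilon n}\binom nj\binom{7\binom j3}{j}p^j
\le\sum_{1\le j\le\varepsilon n}\Bigl(\frac{7e^2dj}{6n}\Bigr)^j=o(1).
\]
So whp every fixed point has $V_A=\emptyset$ or $\#V_A>\varepsilon n$.

Let $Y$ be the set of FALSE variables. The first paragraph and induction on $L$ give $V_A\setminus\Gamma_{2L}(Y)\subseteq K^{(L)}$. Since $d<d_*$, we have $\rho=0$. By \eqref{rhoj} we can therefore fix $L$ such that whp $\#K^{(L)}\le\varepsilon n/2$. If $V_A\ne\emptyset$, then $\#\Gamma_{2L}(Y)\ge\varepsilon n/2$, and (F2) gives $\#Y\ge\gamma n$ for a constant $\gamma>0$.\qed

\section{Proof of Proposition \ref{skel}}\label{count}

Throughout this section we condition on sets $K,K_1$ that satisfy \eqref{typ}.

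\begin{lem}\label{first}
There are constants $A_0$ and $\vartheta<1$ such that, for large $n$ and all $m,u,s$, the expected number of skeletons with $m$ paths, $u$ joints and at least $s$ edges is at most
\[
A_0^m\,(n/m)^{u-m}\,\vartheta^s .
\]
\end{lem}

\begin{proof}
Label the joints and the paths. There are at most $u^{2m}2^u2^m$ ways to choose the ends of the paths, which joints are variables, and which paths are to be pivotal or residual. Choose also the lengths $\ell_1,\dots,\ell_m$. These data determine an abstract bipartite graph, in which the number of nodes minus the number of edges is $u-m$. By Lemma~\ref{law}, it suffices to sum $\prod_C\pi(C)$ over the admissible ways of assigning distinct variables and clauses to its nodes.

Call a clause node \emph{regular} if it lies between two inner variables of a path. At most $u+2m\le4m$ clause nodes are not regular. Given its neighbors, a non-regular clause node of degree $k$ has $O(n^{3-k})$ choices, each of weight $O(n^{-2})$. It thus contributes $O(n^{1-k})$. We sum over these nodes first. Each variable joint contributes at most $n$.

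Now consider a path with $j\ge1$ inner variables. The first of them has at most $n$ choices. We then choose each regular clause together with the variable that follows it.
\begin{itemize}
\item If the path is pivotal, fix one of its at most $2j+1$ type sequences. By Lemma~\ref{piv}, a step from a variable outside $K$ has total weight at most $(n-\#K)\,\#K\,p$. A step from a variable in $K_1$ has total weight at most $\#K_1\,\#K/M$. By \eqref{typ}, both bounds equal $2\lambda\rho(1-\rho)+o(1)$.
\item If the path is residual, the clause after $x$ is either $(\bar x\vee y\vee\bar z)$ with $y\notin K$, or $(\bar x\vee y\vee z)$ with $y,z\notin K$. The clause determines the next variable. So a step has total weight at most
\[
\Bigl((n-\#K)\,n+\tbinom{n-\#K}{2}\Bigr)p=2\lambda(1-\rho)+\lambda(1-\rho)^2+o(1).
\]
\end{itemize}
By \eqref{subcrit}, the path contributes at most $n(2j+1)\,0.98^{j-1}$. Its length $\ell$ is at most $2j+2$, so this is $O(n\vartheta^{2\ell})$ with $\vartheta=0.99^{1/4}$. A path without inner variables has $\ell\le2$ and contributes $1=O(\vartheta^{2\ell})$.

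In this accounting, each variable node supplies a factor $n$ and each clause node of degree $k$ a factor $n^{1-k}$. For a regular clause and the variable after it, these two factors cancel. The total power of $n$ is therefore $u-m$, and the sum is at most $A_1^mn^{u-m}\prod_i\vartheta^{2\ell_i}$ for a constant $A_1$. Summing $\prod_i\vartheta^{2\ell_i}$ over all lengths with total at least $s$ gives at most $\vartheta^s(1-\vartheta)^{-m}$.

Finally, each skeleton has been counted at least $u!\,m!$ times. Since $u\le2m$,
\[
\frac{u^{2m}}{u!\,m!}\le e^{u+m}u^{2m-u}m^{-m}\le(4e^3)^m\,m^{m-u}.
\]
Collecting the factors proves the lemma.
\end{proof}

We now prove the four parts of the proposition. For (a), choose $\delta\in(0,1)$ with $A_0\delta^{1/12}\le1/2$. The expected number of skeletons that violate (a) is at most
\[
\sum_{1\le m\le\delta n}m\bigl(A_0(m/n)^{1/12}\bigr)^m .
\]
Each term tends to $0$ and is at most $m2^{-m}$, so the sum is $o(1)$.

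For (b), a connected skeleton has $u\le m+1$. The expected number of violations is thus at most $\sum_{m\ge1}(m+1)A_0^m\,n\,\vartheta^{A(m+\log n)}$, which is $o(1)$ if $A$ is large.

For (c), the expected total number of edges in skeletons with $u=m\le6$ is at most $\sum_{m\le6}\sum_{s\ge1}A_0^m\vartheta^s=O(1)$.

For (d), fix $L$. A node of $\Reach(Y)$ either lies in $\Gamma_L(Y)$ or is the last node of a pivotal path of length $L$. The first set is negligible by (F2). The second does not depend on $Y$, and by Lemma~\ref{first} with $m=1$ its expected size is at most $2A_0n\vartheta^L$. Apply Markov's inequality and let $L\to\infty$.\qed

\end{document}
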